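# Stability and Symmetry Breaking of Parametric Optical Vortex Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of dark two-component vortex solitons in two models of parametric wave mixing: second-harmonic generation with competing quadratic and cubic nonlinearities, and third-harmonic generation in a defocusing Kerr medium. Whenever the two-wave background is the ground state, we prove that circularly symmetric vortices of every charge exist, and that the unit-charge vortices of least energy form a nonempty, *nonlinearly stable* family. In explicit unbounded parameter domains we prove nonlinear stability of the symmetric vortex itself. In other explicit domains, which include exact phase matching of the third harmonic, the symmetric vortex is not even a local minimum of the energy. There the stable family consists of *vortices without circular symmetry*.

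## I. INTRODUCTION

In a defocusing medium, nonlinearity can stop the diffraction of the dark core around a phase singularity and so create a vortex soliton. For a single field, the stability of the unit-charge vortex is well understood. Positivity of the second variation of the energy was proved in Refs. [1,2], and nonlinear orbital stability was proved by Gravejat, Pacherie and Smets [3]. For two *incoherently* coupled fields of equal unit charge, stability and symmetry breaking were studied in Refs. [4,5].

Parametric coupling poses a different problem. It ties a vortex of charge $m$ in the fundamental wave to a vortex of charge $Nm$ in the $N$th harmonic. Even the simplest parametric vortex thus contains a multiple zero, which may split.

Such solitons were proposed in Ref. [6] and studied by Alexander, Kivshar, Buryak and Sammut [7]. These authors computed symmetric profiles numerically, found halo-vortices and ring-vortices, and analyzed the modulational stability of the background. They left a rigorous stability analysis of the vortices as an open problem. Related beams were observed in a quadratic crystal [8], but the review [9] still lists the existence of truly stable dark vortices in quadratic media as open. The existence theorems of Ref. [10] concern fields that vanish on the boundary of a disc. We know of no proof of existence or stability for the vortices of Ref. [7].

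Here we prove the following, in terms of the mismatch $\alpha$ and the competition parameter $\chi$ of Ref. [7]. We assume that the two-wave background is the ground state, which for the third harmonic holds for all $\alpha\le9$.

1. Symmetric vortices of every charge exist.
2. Unit-charge vortices of least energy exist and form a nonlinearly stable family.
3. There is a nonlinearly stable *symmetric* unit-charge vortex for the second harmonic if $\alpha\chi\le-1/6$, or if $\chi\ge1/2$ and $\alpha\chi\le1/4$. For the third harmonic there is one if $\alpha\le3$.
4. The vortices of least energy are *not* symmetric for the second harmonic if $\alpha\chi\ge\max(1/4,\,10\chi+5/4)$, and for the third harmonic if $15/2\le\alpha\le9$.

Section II introduces the two models, and Sec. III develops the theory common to both. Sections IV and V derive the explicit domains. Section VI discusses the results and what remains open.

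## II. MODELS OF PARAMETRIC INTERACTION

### A. Competing Nonlinearities

The normalized equations of Ref. [7] for the fundamental wave $u$ and its second harmonic $w$ are
$$iu_z+s\Delta u-u+w\bar u+\chi(\tfrac14|u|^2+2|w|^2)u=0,$$
$$2iw_z+s\Delta w-\alpha w+\tfrac12u^2+\chi(4|w|^2+2|u|^2)w=0.$$
Here $s=\pm1$, and the Kerr term is defocusing, $s\chi<0$. We take $|\chi|u$ and $s|\chi|w$ as new fields, divide the transverse coordinates by $\sqrt{|\chi|}$, and set $t=sz/|\chi|$. The field $\Phi=(u,w)$ then obeys
$$i\mathcal N\Phi_t=-\Delta\Phi+\partial V/\partial\bar\Phi,\qquad \mathcal N={\rm diag}(N_1,N_2)={\rm diag}(1,N),\tag{1}$$
with $N=2$, $a=-\chi$, $b=-\alpha\chi$ and
$$V=a|u|^2+b|w|^2-{\rm Re}(u^2\bar w)+\tfrac18|u|^4+2|u|^2|w|^2+2|w|^4.\tag{2}$$

### B. Third-Harmonic Generation

The second model of Ref. [7], with the sign $s=-1$ that admits a two-wave background, is
$$iu_z-\Delta u-u+\tfrac13\bar u^2w+(\tfrac19|u|^2+2|w|^2)u=0,$$
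$$3iw_z-\Delta w-\alpha w+\tfrac19u^3+(9|w|^2+2|u|^2)w=0.$$
The substitution $w\to-w$, $t=-z$ gives Eq. (1) with $N=3$ and
$$V=-|u|^2-\alpha|w|^2-\tfrac29{\rm Re}(u^3\bar w)+\tfrac1{18}|u|^4+2|u|^2|w|^2+\tfrac92|w|^4.\tag{3}$$

### C. Common Structure

Both models are invariant under translations and under $T_\varphi={\rm diag}(e^{i\varphi},e^{iN\varphi})$. In both, the quartic part of $V$ is positive definite and the Hessian $D^2V$ is bounded below. Indeed, for $N=2$ the quartic part has a positive definite Hessian away from zero; in real variables $(U,W)$ its determinant is $6U^4-12U^2W^2+96W^4$. For $N=3$ the quartic part is the mean over $\varphi$ of $12[{\rm Re}(ue^{i\varphi}/3-we^{3i\varphi})]^4$, which is convex.

For real $P=(P_1,P_2)=(U,W)$ we put $F=\frac12\nabla V$ and
$$\begin{aligned}N=2:&\quad F_1=U(a-W+\tfrac14U^2+2W^2),&& M=b+2U^2+4W^2,&&\lambda=U;\\ N=3:&\quad F_1=U(-1-\tfrac13UW+\tfrac19U^2+2W^2),&& M=-\alpha+2U^2+9W^2,&&\lambda=\tfrac13U^2.\end{aligned}$$
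In both cases $F_2=MW-\lambda U/N$ and $\kappa\equiv-\partial_WF_1=\lambda-4UW$.

We say that the two-wave background is the *ground state* if the following holds.

**(G)** On $U,W\ge0$ the potential has a unique global minimizer $P^0=(U_0,W_0)$. Both amplitudes are positive, and $H=DF(P^0)$ is positive definite.

In Secs. III A–E we assume (G) and add a constant to $V$ so that $V(P^0)=0$. Then $V\ge0$ vanishes exactly on the circle $\Gamma=\{T_\varphi P^0\}$ and is nondegenerate across it. We write $e(\Phi)=|\nabla\Phi|^2+V(\Phi)$ and $\rho=U_0^2+N^2W_0^2$. The letters $c$ and $C$ denote positive constants, and $B_R$ is the disc $r<R$.

## III. GENERAL THEORY OF VORTEX STABILITY

### A. Stationary Solutions

A *symmetric vortex* is a smooth solution $\Phi=T_{m\theta}P(r)$ with real $P$, so that
$$\Delta_rP-m^2\mathcal N^2P/r^2=F(P),\qquad \Delta_r=\partial_r^2+r^{-1}\partial_r.\tag{4}$$

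**Result 1.** *For every integer $m\ge1$ there is a symmetric vortex with $U,W>0$ for $r>0$, and at infinity*
$$P=P^0-m^2H^{-1}\mathcal N^2P^0\,r^{-2}+O(r^{-4}),\qquad P',P''=O(r^{-2}).\tag{5}$$

To prove this, we minimize $\int_0^R(|P'|^2+m^2|\mathcal NP|^2/r^2+V)\,r\,dr$ with $P(R)=P^0$. Taking absolute values does not raise the energy, so we may assume $U,W\ge0$. Since $P\cdot F(P)>0$ for large $|P|$, the maximum principle bounds $P$ independently of $R$. Elliptic estimates allow us to let $R\to\infty$. Hence the set $\mathcal M$ of bounded nonnegative solutions that minimize the energy against compactly supported radial perturbations is nonempty.

Let $P\in\mathcal M$ and $r_k\to\infty$. A subsequence of $P(r_k+\cdot)$ converges to a bounded function that minimizes $\int(|P'|^2+V)$ on every interval of the line. Compare it with the constant $P^0$ on a long interval, interpolating linearly over unit lengths at the ends. This shows that its total energy is finite, so it tends to $P^0$ at both ends. The same comparison then shows that its energy is zero. Thus $P(r)\to P^0$. The maximum principle now bounds all of $\mathcal M$ uniformly, and $\mathcal M$ is compact under local convergence.

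Since $F_1$ is divisible by $U$, a double zero of $U$ would force $U\equiv0$. At a double zero of $W$ we would have $W''=-\lambda U/N<0$. Therefore $U,W>0$.

The difference $\xi=P-P^0$ satisfies $\Delta_r\xi=(H+o(1))\xi+O(r^{-2})$. Hence $\Delta_r|\xi|^2\ge c|\xi|^2-Cr^{-4}$ for large $r$, and comparison with a multiple of $r^{-4}$ gives $\xi=O(r^{-2})$. The equation then bounds the derivatives. The same argument applies to $\xi+m^2H^{-1}\mathcal N^2P^0/r^2$, whose source term is $O(r^{-4})$. This proves Result 1.

From now on $m=1$. Near the origin $U\sim c_1r$ and $W\sim c_2r^N$. Here $c_1>0$, because $U$ is a nonzero regular solution of a linear equation. Also $c_2>0$, since otherwise $(r^{2N+1}(W/r^N)')'=r^{N+1}F_2<0$ near zero would make $W$ negative.

We fix a smooth function $\omega(r)\ge0$, $\omega\not\equiv0$, supported in $1<r<2$, and put
$$\ell(\psi)=\int\omega\,{\rm Re}(e^{-i\theta}\psi_1)\,dx.$$
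We choose $P\in\mathcal M$ so that $\ell(T_\theta P)$ is maximal, and write $\Phi_*=T_\theta P$.

### B. Energy of a Perturbed Vortex

The energy of a vortex diverges like $2\pi\rho\ln R$. As in the scalar theory [3], we renormalize it:
$$E(\Phi)=\lim_{R\to\infty}\int_{B_R}[e(\Phi)-e(\Phi_*)].$$
Far from the core we use the division method of Ref. [11] and put $Z_j=\Phi_j/\Phi_{*j}$. Equation (4) gives
$$\begin{aligned}e(\Phi)-e(\Phi_*)={}&{\rm div}\Big[\sum_jP_jP_j'(|Z_j|^2-1)\,{\bf e}_r\Big]\\&+\sum_jP_j^2\Big[|\nabla Z_j|^2+\frac{2N_j}{r^2}{\rm Im}(\bar Z_j\partial_\theta Z_j)\Big]+\mathcal R,\end{aligned}\tag{6}$$
where $\mathcal R=V(UZ_1,WZ_2)-V(P)-\sum_jP_jF_j(P)(|Z_j|^2-1)$.

Let $\delta(Z)$ be the distance from $Z$ to the circle $\{(e^{i\varphi},e^{iN\varphi})\}$. The quartic polynomial $\mathcal R$ vanishes on this circle together with its gradient. For $P=P^0$ it equals $V(U_0Z_1,W_0Z_2)$. We may therefore fix $R_0\ge3$ such that
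$$c(\delta^2+\delta^4)\le\mathcal R\le C(\delta^2+\delta^4)\qquad(r\ge R_0).$$

We define
$$d(\Phi,\Phi')=\|\Phi-\Phi'\|_{H^1(B_{R_0})}+\|\nabla Z-\nabla Z'\|_{L^2(r>R_0)}+\|\delta(Z)-\delta(Z')\|_{L^2(r>R_0)}.$$
The class of unit-charge fields is $\mathcal A=\{\Phi\in H^1_{\rm loc}:d(\Phi,\Phi_*)<\infty\}$. Note that $d(\Phi+v,\Phi)\le C\|v\|_{H^1}$. We also put
$$\sigma(r)=\oint(|\nabla Z|^2+\delta^2)\,d\theta,\qquad\Sigma_R=\int_R^\infty\sigma\,r\,dr.$$

Apart from the divergence, the only term of indefinite sign in (6) is measured by $I_j=r^{-2}|\oint{\rm Im}(\bar Z_j\partial_\theta Z_j)d\theta|$. Since $|Z_j|\le1+\delta$, on almost every circle
$$I_j\le C(\sigma^{1/2}+\sigma)/r\le C(r^{-1/2}\sigma+r^{-3/2}).\tag{7}$$
Call a radius *winding* if, for some $j$, we have $|Z_j|>1/2$ on the circle and $Z_j$ has nonzero degree there. At all other radii the last term of (7) can be dropped, for the following reasons.

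- If $|Z_j|>1/2$ and the degree is zero, the integral equals $\oint(|Z_j|^2-1)\,d\arg Z_j$. Hence $I_j\le C\sigma/r$.
- If $\min|Z_j|\le1/2$, then either $\delta\ge1/4$ on the whole circle, or $|Z_j|$ passes from $1/2$ to $3/4$ and $\oint\delta\,|\partial_\theta Z|\,d\theta\ge c$. In both cases $\sigma\ge c/r$, which absorbs the last term.

If $\Sigma_R<\pi/2$, almost no radius $r>R$ is winding. To see this, note that the circles with $|Z_j|>1/2$ comprise all radii except a set of finite measure. Between two of them, the change of degree is $1/\pi$ times the integral of the Jacobian of $Z_j/\max(|Z_j|,1/2)$. This Jacobian is at most $2|\nabla Z_j|^2$ in modulus, so the degree is constant. A nonzero degree would give $\sigma\ge c/r^2$ and $\Sigma_R=\infty$.

The flux in (6) vanishes at infinity, by (5) and the trace inequality for $\delta\in H^1$. Hence $E$ is finite on $\mathcal A$. Moreover, for all $R$ above a fixed constant,
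$$E(\Phi)\ge E_R(\Phi)+c\,\Sigma_R-CR^{-1/2}|\mathcal W|,\tag{8}$$
where $|\mathcal W|$ is the measure of the set of winding radii and
$$E_R(\Phi)=\int_{B_R}[e(\Phi)-e(\Phi_*)]-\oint_{r=R}\sum_jP_jP_j'(|Z_j|^2-1)\,ds.$$

A translation by $y$, $|y|\le1$, shifts $Z_j$ and multiplies it by a factor $\mu_je^{iN_j\vartheta}$. By (5), $|\mu_j-1|+|\nabla\mu_j|+|\nabla\vartheta|\le C|y|/r^2$. Therefore
$$d(T_\varphi\Phi(\cdot+y),\Phi_*)\le C[d(\Phi,\Phi_*)+|y|+|\varphi|].\tag{9}$$
Thus $\mathcal A$ is invariant under translations, and similarly under dilations. Since $e(\Phi)$ is bounded by $C/r^2$ plus an integrable function, $E$ is translation invariant.

For $\Phi\in\mathcal A$ and $v\in H^1$, integration by parts gives
$$E(\Phi+v)-E(\Phi)=\langle DV(\Phi)-2\Delta\Phi,v\rangle+\int[|\nabla v|^2+V(\Phi+v)-V(\Phi)-DV(\Phi)v].\tag{10}$$
The linear term is continuous on $H^1$. Indeed, $DV(\Phi)\in L^2$, and for $r>R_0$ we have, componentwise, $\Delta\Phi={\rm div}(\Phi_*\nabla Z)+\nabla Z\cdot\nabla\Phi_*+Z\Delta\Phi_*$.

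Let $\Phi^\circ\in\mathcal A$ be a bounded stationary solution. The equation for $v=\Phi-\Phi^\circ$ is a Schrödinger system with a cubic nonlinearity whose coefficients are smooth with bounded derivatives. By the standard subcritical theory [12], it has a unique local solution continuous in $H^1$, and $E$ is conserved. Equation (10) gives
$$\|\nabla v\|_2^2+c\|v\|_4^4\le E(\Phi)-E(\Phi^\circ)+C\|v\|_2^2.$$
Also $|\frac d{dt}\langle v,\mathcal Nv\rangle|\le C(\|v\|_2^2+\|v\|_4^4)$. By Gronwall's inequality the solution is global.

For a set $\mathcal S$ of such stationary solutions, put
$${\rm dist}(\Phi,\mathcal S)=\inf\{d(T_\varphi\Phi(\cdot+y),\Phi'):\ y\in\mathbb R^2,\ \varphi\in\mathbb R,\ \Phi'\in\mathcal S\}.$$
We call $\mathcal S$ *nonlinearly (orbitally) stable* if, for each $\Phi^\circ\in\mathcal S$,
$$\sup_{t\in\mathbb R}{\rm dist}(\Phi(t),\mathcal S)\to0\quad\text{as}\quad\|\Phi(0)-\Phi^\circ\|_{H^1}\to0.$$
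No symmetry is imposed on the perturbation.

### C. Vortices of Least Energy

**Result 2.** *The energy $E$ attains its minimum on $\mathcal A$. The minimizers are smooth stationary solutions that approach $\Gamma$ at infinity with charges $(1,N)$. Their set $\mathcal G$ is nonlinearly stable.*

The proof has three steps. It combines (8) with tools from Ginzburg–Landau theory [13–15] and the stability argument of Ref. [16].

*Compactness.* Let $\Phi_k\in\mathcal A$ be uniformly equicontinuous, with $E(\Phi_k)\le C$ and $\int V(\Phi_k)\le C$. We claim that, after translations, a subsequence converges locally uniformly to some $\Phi\in\mathcal A$ with $E(\Phi)\le\liminf E(\Phi_k)$. If moreover $E(\Phi_k)\to E(\Phi)$, then $d(\Phi_k,\Phi)\to0$.

The hypotheses make $\Phi_k$ uniformly bounded. They also imply that the set where $\Phi_k$ lies outside a fixed small neighborhood of $\Gamma$ is covered by a bounded number of unit discs. Along a subsequence we merge these into finitely many discs of fixed radius whose mutual distances tend to infinity. By equicontinuity, the degrees $n_i$ of $u$ around them may be taken independent of $k$. They satisfy $\sum n_i=1$.

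Consider a circle of radius $r$ that avoids the discs, and let $u$ have degree $n$ on it. Then $w$ has degree $Nn$. With $s$ the arc length and $A_j=nN_j(P^0_j)^2/r$,
$$|\partial_s\Phi_j|^2\ge2A_j\,\partial_s\arg\Phi_j-A_j^2|\Phi_j|^{-2},\qquad|\Phi_j|^{-2}\le(P_j^0)^{-2}+C\sqrt V.$$
Adding $V$ and integrating gives
$$\oint e\,ds\ge2\pi\rho\,n^2/r-Cn^4/r^3.\tag{11}$$

Suppose there are several discs. Along a subsequence, their mutual distances fall into scales $l_1\ll l_2\ll\cdots$. We add the scale $l_0=1$ at the bottom and the scale $\infty$ at the top. At level $i$, group into clusters the discs at mutual distance $O(l_i)$. Surround each cluster by an annulus $Kl_i<r<l_{i+1}/K$ centered at one of its discs.

For a large fixed $K$ and all large $k$, these annuli are mutually disjoint and avoid the discs. At each level their degrees add up to one, so the squares of the degrees add up to at least one. Equation (11) gives
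$$E(\Phi_k)\ge2\pi\rho\Big(\sum n_i^2-1\Big)\ln l_1-C.$$
Since $l_1\to\infty$, one disc has degree one and all others have degree zero. This conclusion also holds if there is only one disc.

Move the disc of degree one to the origin. A winding circle must now meet one of the discs, so $|\mathcal W|\le C$. The flux term in $E_R$ is $O(1/R)$, and (8) becomes
$$E(\Phi_k)\ge\int_{B_R}[e(\Phi_k)-e(\Phi_*)]+c\,\Sigma_R(\Phi_k)-CR^{-1/2}.$$
Thus $d(\Phi_k,\Phi_*)$ is bounded. We extract a limit $\Phi\in\mathcal A$, locally uniform and weak in $H^1_{\rm loc}$, along which $E(\Phi_k)$ converges. Then
$$\lim_kE(\Phi_k)\ge E(\Phi)+\limsup_k\big[\|\nabla(\Phi_k-\Phi)\|^2_{L^2(B_R)}+c\,\Sigma_R(\Phi_k)\big]-o(1)$$
as $R\to\infty$. Both claims follow.

*Lower bound.* Let $\Psi_R$ minimize $\int_{B_R}e$ with boundary value $T_\theta P^0$, and extend it by this value outside the disc. By the maximum principle and elliptic estimates, these fields are uniformly Lipschitz for $R\ge1$. Comparison with $\min(r,1)T_\theta P^0$ gives $E(\Psi_R)\le C$. The Pohozaev identity gives
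$$2\int V=R\oint(|\partial_s\Psi_R|^2-|\partial_r\Psi_R|^2)\,ds\le2\pi\rho.$$
The first step therefore shows that $E(\Psi_R)\ge-C$.

For any $\Phi\in\mathcal A$ there are arbitrarily large radii at which $R^2\sigma(R)$ is as small as we please. On such a circle, $Z$ is uniformly close to a single point with $\delta=0$. Interpolate the moduli and phases of $T_{-\theta}\Phi$ linearly across $R<r<2R$. This reaches a boundary value $T_{\theta+\varphi}P^0$ at an energy cost bounded independently of $\Phi$ and $R$. Comparison with $\Psi_{2R}$ shows that $E_{\min}=\inf_{\mathcal A}E$ is finite.

Next, $E(\Phi(\sqrt2\,\cdot))=E(\Phi)+\pi\rho\ln2-\frac12\int V(\Phi)$. Hence
$$\tfrac12\int V(\Phi)\le E(\Phi)-E_{\min}+\pi\rho\ln2.\tag{12}$$

*Minimizing sequences.* Let $E(\Phi_k)\to E_{\min}$. Since $D^2V$ is bounded below, (10) shows that $v\mapsto E(\Phi_k+v)+K\|v\|_2^2$ is uniformly convex on $H^1$ for a large fixed $K$. Its minimizer $v_k$ satisfies
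$$E(\Phi_k+v_k)+c\|v_k\|_{H^1}^2\le E(\Phi_k),$$
so $v_k\to0$ in $H^1$. The field $\Psi_k=\Phi_k+v_k$ solves $-\Delta\Psi_k+(\partial V/\partial\bar\Phi)(\Psi_k)=-Kv_k$.

Test this equation with $\eta^4\Psi_k$, where $\eta$ is a cutoff of unit size. The positive quartic part of $V$ bounds $\Psi_k$ in $H^1$ on every unit disc, uniformly. The equation then gives uniform local $H^2$ bounds, so the $\Psi_k$ are uniformly equicontinuous.

By (12), the first step applies. After translations, a subsequence of $\Psi_k$, and hence of $\Phi_k$, converges in $d$ to a minimizer. Thus $\mathcal G$ is nonempty, and ${\rm dist}(\Phi_k,\mathcal G)\to0$ for every minimizing sequence. The same local estimates show that minimizers are smooth, bounded and uniformly continuous. They approach $\Gamma$ because $V$ is integrable.

Finally, let $\|\Phi_k(0)-\Phi^\circ\|_{H^1}\to0$ with $\Phi^\circ\in\mathcal G$. By conservation of energy, $\Phi_k(t_k)$ is a minimizing sequence for any choice of $t_k$. This proves Result 2.

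### D. Small Perturbations of the Symmetric Vortex

Result 2 does not determine the shape of the stable vortices. We now give a sufficient condition for the stability of $\Phi_*$ itself. For smooth functions $0\le f(r)\le1$ and $h(r)$, define
$$\begin{aligned}S_n={}&(1-f^2)(M-h^2)+\frac{[r(1-f^2)h]'}r+f\Delta_rf\\&+\frac{(n-N)^2-(N-1)^2f^2}{r^2}-\frac{(1-f)^2\lambda^2r^2}{(n-1)^2}.\end{aligned}\tag{13}$$

**Result 3.** *Suppose that $\kappa\ge0$ along the profile. Suppose also that for each $n=2,\dots,2N-2$ some choice of $f$ and $h$ makes $S_n>0$ for all $r>0$. Then $\Phi_*$ is nonlinearly stable. More precisely, there is an integer $\nu\ge1$ such that, for small initial perturbations,*
$$\sup_t{\rm dist}(\Phi(t),\{\Phi_*\})\le C\|\Phi(0)-\Phi_*\|_{H^1}^{1/\nu}.\tag{14}$$

The proof occupies this subsection and the next. We first study the second variation
$$Q(\psi)=\int\big(|\nabla\psi|^2+\tfrac12D^2V(\Phi_*)[\psi,\psi]\big).$$

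Let $\mathcal H$ consist of those $\psi\in H^1_{\rm loc}$ for which $\zeta_j=\psi_j/\Phi_{*j}$ satisfies
$$\nabla\zeta_j,\quad{\rm Re}\,\zeta_j,\quad{\rm Im}(N\zeta_1-\zeta_2)\in L^2(r>R_0).$$
Let $Q^R$ be the quadratic part of $E_R(\Phi_*+\psi)$. The quadratic part of (6), with Wirtinger's inequality for the angular term, shows that $Q=\lim_RQ^R$ extends continuously to $\mathcal H$. The usual logarithmic cutoffs show that $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in $\mathcal H$. We derive the inequalities below for such functions. The resulting lower bounds by nonnegative integrals extend to $\mathcal H$ by Fatou's lemma.

As in Refs. [1,2,4], $Q$ splits into angular modes
$$\psi=T_\theta(X_1\cos n\theta-iX_2\sin n\theta,\ Y_1\cos n\theta-iY_2\sin n\theta)$$
and their rotations. Up to a positive factor, each contributes
$$\begin{aligned}Q_n(X,Y)=\int\Big\{&|X'|^2+|Y'|^2+\frac{(n^2+1)|X|^2-4nX_1X_2}{r^2}+\frac{(n^2+N^2)|Y|^2-4nNY_1Y_2}{r^2}\\&+\partial_UF_1\,X_1^2+\frac{F_1+N\lambda W}UX_2^2+\partial_WF_2\,Y_1^2+MY_2^2\\&-2\kappa X_1Y_1-2\lambda X_2Y_2\Big\}r\,dr.\end{aligned}$$
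For $n=0$, where $\psi=T_\theta(X_1+iX_2,Y_1+iY_2)$, this splits into an amplitude form $Q^{\rm a}(X_1,Y_1)$ and a phase form in $(X_2,Y_2)$. Minimality of $P$ gives $Q^{\rm a}\ge0$.

*Monotonicity.* We follow the idea used in Ref. [4]. With $\mathcal L=-\Delta_r+\mathcal N^2/r^2+DF(P)$, differentiation of (4) gives
$$\mathcal LP'+P'/r^2=2\mathcal N^2P/r^3.\tag{15}$$
Let $g=\max(-P',0)$, taken componentwise; it vanishes near $r=0$. Multiply (15) by $-\eta^2g$, where $\eta$ is a cutoff at radius $R$. Since $\kappa\ge0$, we obtain
$$Q^{\rm a}(\eta g)+\int\eta^2|g|^2\,\frac{dr}r\le\int\eta'^2|g|^2\,r\,dr.$$
The right side tends to zero as $R\to\infty$, so $g=0$. At a zero of $P_j'$ we would have $P_j''=0$ and, by (15), $P_j'''<0$. This is impossible at a minimum of $P_j'$. Hence $U',W'>0$.

*The modes $n=0,1$.* Suppose a form of this type has off-diagonal terms $-2c_{ij}\xi_i\xi_j$ with $c_{ij}\ge0$, and its Euler equations have a positive solution $\phi$. Substituting $\xi_i=\phi_ix_i$ turns the form into
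$$\int\Big[\sum_i\phi_i^2x_i'^2+\sum_{i<j}c_{ij}\phi_i\phi_j(x_i-x_j)^2\Big]r\,dr.$$
For $Q_1$, translation invariance supplies $\phi=(U',U/r,W',NW/r)$. For the phase form we use $\phi=(U,NW)$. Both forms are therefore nonnegative and vanish only on the symmetry modes.

If $(X_1,Y_1)$ is a nonzero null vector of $Q^{\rm a}$, so is $(|X_1|,|Y_1|)$, which therefore solves the Euler equations. Since $\kappa>0$ near the origin, the strong maximum principle makes both of its components positive. Hence $\ell\ne0$ on every nonzero null vector of $Q^{\rm a}$.

*The modes $n\ge2N-1$.* Direct subtraction gives
$$Q_n-Q_1\ge(n-1)\int\big[(n-1)|X|^2+(n+1-2N)|Y|^2\big]\frac{dr}r.\tag{16}$$
Thus $Q_n\ge0$. A null vector has $X=0$ and is a multiple of the translation vector, so it vanishes.

*The modes $2\le n\le2N-2$.* These modes can split the zero of the harmonic, and (16) has the wrong sign for them. We compare $Q_n(X,Y)$ with $Q_1(X,fY)\ge0$ instead, cutting off only the harmonic. The difference consists of four contributions.

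- The radial derivatives give $(1-f^2)|Y'|^2+f\Delta_rf\,|Y|^2$, after integration by parts.
- The centrifugal terms of $Y$ give at least $[(n-N)^2-(N-1)^2f^2]|Y|^2/r^2$.
- The potential terms of $Y$ give at least $(1-f^2)M|Y|^2$, because $\partial_WF_2\ge M$.
- Since $0\le\kappa\le\lambda$, the remaining terms give at least
$$\frac{(n-1)^2|X|^2}{r^2}-2(1-f)\lambda|X||Y|\ge-\frac{(1-f)^2\lambda^2r^2}{(n-1)^2}|Y|^2.$$

Now use $|Y'|^2\ge-h(|Y|^2)'-h^2|Y|^2$ and integrate by parts. The outcome is
$$Q_n(X,Y)\ge\int S_n|Y|^2\,r\,dr.$$
A null vector thus has $Y=0$, and (16) then gives $X=0$.

We conclude that $Q\ge0$ on $\mathcal H$, and that $Q(\psi)=0$ implies $\psi=0$ under the four conditions
$$\ell(\psi)=0,\qquad\int\omega\,{\rm Re}(\bar\psi\cdot\Xi)=0\quad\text{for }\ \Xi=\partial_{x_1}\Phi_*,\ \partial_{x_2}\Phi_*,\ i\mathcal N\Phi_*.\tag{17}$$

### E. Nonlinear Stability of the Symmetric Vortex

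We have not excluded a null vector of $Q^{\rm a}$, so we treat that direction nonlinearly. Let $H_{\rm rad}$ be the space of real pairs $\xi(r)$ with $T_\theta\xi\in H^1$. Its elements are bounded and vanish at infinity. The functional $J(\xi)=E(\Phi_*+T_\theta\xi)$ is a continuous polynomial on $H_{\rm rad}$. It is nonnegative because $P\in\mathcal M$.

Since $DF(P)\to H>0$, the form $Q^{\rm a}$ is a compact perturbation of a coercive form. It is positive on $\ker\ell$, hence coercive there. The analytic implicit function theorem gives a curve $\Phi_\tau=\Phi_*+T_\theta\xi_\tau$, with $\xi_0=0$, such that $\ell(\Phi_\tau-\Phi_*)=\tau$ and $J'(\xi_\tau)$ is a multiple of $\ell$.

The analytic function $E(\Phi_\tau)\ge0$ is not identically zero. Otherwise the componentwise modulus of $P+\xi_\tau$ would belong to $\mathcal M$, and for small $\tau>0$ it would have a larger value of $\ell$ than $P$. Hence, for some integer $\nu\ge1$ and all small $\tau$,
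$$E(\Phi_\tau)\ge c\,\tau^{2\nu}.\tag{18}$$

The profile of $\Phi_\tau$ solves (4) for $r>2$. Section III B therefore applies with $\Phi_\tau$ in place of $\Phi_*$, uniformly for small $\tau$. Write $d_\tau(\Phi)$ for the corresponding distance from $\Phi$ to $\Phi_\tau$. For $r>R_0$, both $\xi_\tau$ and $\xi_\tau'$ are $O(\tau)$ in $L^2\cap L^\infty$. Thus $d_\tau(\Phi)+|\tau|$ and $d(\Phi,\Phi_*)+|\tau|$ are comparable.

We claim that
$$E(\Phi)\ge E(\Phi_\tau)+c\,d_\tau(\Phi)^2\tag{19}$$
whenever $|\tau|$ and $d_\tau(\Phi)$ are small and $\Phi-\Phi_\tau$ satisfies (17).

Suppose not. Then there are $\tau_k\to0$ and admissible fields $\Phi_k$ with $0<\epsilon_k=d_{\tau_k}(\Phi_k)\to0$ and $E(\Phi_k)-E(\Phi_{\tau_k})\le o(\epsilon_k^2)$. The functions $\psi_k=(\Phi_k-\Phi_{\tau_k})/\epsilon_k$ are bounded in $H^1$ on every disc. A weak limit $\psi$ satisfies (17), and it belongs to $\mathcal H$ by Fatou's lemma.

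Apply (8) about $\Phi_{\tau_k}$. We have $|\mathcal W|=0$ because $\epsilon_k$ is small. In $E_R$ the linear boundary terms cancel, and the linear bulk term is a multiple of $\ell(\psi_k)=0$. For each large fixed $R$ this leaves
$$Q^R(\psi_k)+c\,\Sigma_R(\Phi_k)/\epsilon_k^2\le o(1).\tag{20}$$

The form $Q^R$ is $\int_{B_R}|\nabla\psi|^2$ plus weakly continuous terms. Hence $Q^R(\psi)\le0$ for all large $R$, so $Q(\psi)\le0$ and $\psi=0$. Equation (20) now gives $\psi_k\to0$ in $H^1(B_R)$ and $\Sigma_R=o(\epsilon_k^2)$. This contradicts the definition of $\epsilon_k$ and proves (19).

Let $d(\Phi,\Phi_*)$ be small. By the implicit function theorem, there are $y,\varphi=O(d(\Phi,\Phi_*))$ such that $\tilde\Phi=T_\varphi\Phi(\cdot+y)$ satisfies the last three conditions in (17). The relevant Jacobian is the Gram matrix of the three modes $\Xi$. Every $\Phi_\tau$ satisfies these three conditions by symmetry, and the choice $\tau=\ell(\tilde\Phi-\Phi_*)$ ensures the first one for $\tilde\Phi-\Phi_\tau$.

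Equations (9), (18) and (19) now give
$$E(\Phi)\ge c\,{\rm dist}(\Phi,\{\Phi_*\})^{2\nu}$$
whenever this distance is small. The distance is Lipschitz under $H^1$ perturbations, so it is continuous in $t$. By (10), the conserved energy is at most $C\|\Phi(0)-\Phi_*\|_{H^1}^2$. The solution therefore cannot leave the neighborhood in which the bound holds. This proves (14).

### F. Profile Bounds and a Test for Core Splitting

The applications need three elementary tools. The first is a pair of comparison bounds. For constants $\beta,\mu>0$,
$$F_1/U\le\beta U^2-\mu\ \ \Longrightarrow\ \ \beta U^2\ge\frac{\mu^2r^2}{\mu r^2+4},\tag{21}$$
$$F_1/U\ge\beta U^2-\mu\ \ \Longrightarrow\ \ \beta U^2\le\mu\tanh^2\!\big(r\sqrt{\mu/2}\big)\le\min(\mu,\tfrac12\mu^2r^2).\tag{22}$$
The hypotheses are required along the profile. Bound (21) is for the positive profiles of Result 1. Bound (22) is for any symmetric vortex whose profile has a limit at infinity, and it does not need (G).

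To prove (21), let $g>0$ be the claimed lower bound for $U$. Direct calculation gives $\Delta_rg-g/r^2\ge g(\beta g^2-\mu)$. The ratio $y=U/g$ then obeys
$$(rg^2y')'\le\beta rg^4y(y^2-1).$$
Also $y(\infty)\ge1$, because $F$ vanishes at the limit of the profile. At the left end of a maximal interval where $y<1$ we have $rg^2y'\le0$. So $y$ decreases on that interval and never returns to one, which is a contradiction. For (22), the hyperbolic tangent satisfies the opposite differential inequality, and the argument applies to $\pm U$ with the signs reversed.

The second tool is an evaluation of (13). Put $p=r^2/(r^2+L)$, $f=\sqrt p$ and $h=\gamma p/r$. Then
$$rp'=2p(1-p),\qquad r^2(1-p)=Lp,$$
$$f\Delta_rf-\frac p{r^2}=-\frac{p(1-p)(4-3p)}L,\qquad(1-f)^2r^2=\frac{Lp(1-p)}{(1+f)^2}\le\frac{Lf(1-p)}4.$$
It follows that
$$\frac{S_n}{1-p}\ge M-\frac{Lf\lambda^2}{4(n-1)^2}+\frac1L\Big[\frac{(n-N)^2}p-N(N-2)-p(4-3p)+(1-p)\big(2\gamma-(4\gamma+\gamma^2)p\big)\Big].\tag{23}$$

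The third tool detects a direction of decreasing energy. The perturbation $\psi=(0,e^{-\Omega r^2/2})$ fills the core of the harmonic field. Averaging over $\theta$ gives
$$Q(\psi)=\int\big[|\nabla\psi_2|^2+\tfrac12(M+\partial_WF_2)\psi_2^2\big].$$
The Gaussian is an eigenfunction of $-\Delta+\Omega^2r^2$ with eigenvalue $2\Omega$. Hence
$$\tfrac12(M+\partial_WF_2)\le-\Lambda+\Omega^2r^2\ \text{ and }\ 2\Omega<\Lambda\quad\Longrightarrow\quad Q(\psi)<0.\tag{24}$$
To apply (24) we bound $A=\sup|W|/r$. For a bounded profile with $W\not\equiv0$, the supremum is attained at some $r>0$. At that point $(\Delta_rW-W/r^2)/W\le0$, so
$$(N^2-1)/r^2+F_2/W\le0,\qquad|W|=Ar.\tag{25}$$

## IV. COMPETING NONLINEARITIES

We first locate the ground-state domain of the potential (2). At fixed $W$, the minimum over $U$ is attained at $U^2=4(W-a-2W^2)_+$ and equals
$$bW^2+2W^4-2(W-a-2W^2)_+^2.\tag{26}$$
Where $U>0$, this is a quartic with negative leading coefficient. It has at most one local minimum, and that minimum is nondegenerate. A minimizer with $U>0$ also has $W>0$, because $F_2(U,0)<0$. Hence *(G) holds exactly when $\min V<\min_WV(0,W)$.*

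This includes all $\chi>0$ with $\alpha\chi\le1/4$. Indeed, the nonnegative minimizer of $V(0,W)$ is then at most $1/4$, and the bracket in (26) is positive there. For $\chi<0$ and $b>0$, condition (G) reads
$$|\chi|<\sup_{W>0}\Big[W-2W^2-W\sqrt{b/2+W^2}\Big],$$
which is a nonempty range for $b<2$. Results 1 and 2 hold throughout the ground-state domain.

*Under (G), the symmetric vortex $\Phi_*$ is nonlinearly stable if $\alpha\chi\le-1/6$, or if $\chi\ge1/2$ and $\alpha\chi\le1/4$.*

In both cases $b\ge-1/4$, so
$$F_2=W(b+4W^2)+\tfrac12U^2(4W-1)>0\quad\text{for }W>1/4.$$
Thus $W_0\le1/4$, and the maximum principle gives $W\le1/4$ everywhere. This means $\kappa\ge0$, and only the mode $n=2$ has to be checked.

In the first case $b\ge1/6$. We take $L=8$ and $\gamma=0$ in (23). Since $p(4-3p)\le4/3$,
$$S_2/(1-p)\ge b+4W^2+2U^2(1-f)-\tfrac16>0.$$

In the second case $F_1/U\le U^2/4-1/2$, so (21) gives $U^2\ge2r^2/(r^2+8)$. With $L=4$ this reads $U^2\ge2p/(2-p)\ge p(1+p/2)$. Hence $(2-f)U^2\ge p(2-f+p/2)$. Taking $\gamma=1/2$ in (23), we find
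$$\frac{S_2}{1-p}>(2-f)U^2-\frac{p(29-21p)}{16}\ge\frac p{16}(3-16f+29f^2)>0.$$
Result 3 applies in both cases.

A stable background does not, however, make the symmetric vortex a minimum of the energy.

*If $\alpha\chi\ge\max(1/4,\,10\chi+5/4)$, then every unit-charge symmetric vortex whose profile has a limit has a direction with $Q<0$.*

Put $\Lambda=\alpha\chi=-b$ and $\mu=\Lambda/10$. Then $\mu\ge1/8-a$, so $F_1/U\ge U^2/4-\mu$. Bound (22) gives $U^2\le2\mu^2r^2$. At the point (25),
$$4\sqrt3A\le\frac3{r^2}+4W^2\le\Lambda+\frac{U^2(1-4|W|)_+}{2|W|}\le\Lambda+\frac{\mu^2}{16A^2}.$$
If $A\ge0.16\Lambda$, this implies $1.108\Lambda\le\Lambda+0.025$, which is false for $\Lambda\ge1/4$. Thus $A<0.16\Lambda$, and
$$\tfrac12(M+\partial_WF_2)=-\Lambda+2U^2+8W^2\le-\Lambda+0.2448\,\Lambda^2r^2.$$
Since $0.2448<1/4$, criterion (24) applies.

Where (G) also holds, no member of the stable family $\mathcal G$ is a symmetric vortex, for any choice of center and phase. An example is $\alpha=-2.5$, $\chi=-0.1$, the parameters of Fig. 2 in Ref. [7]. There $W=1/4$ minimizes both $bW^2+2W^4$ and the last term of (26), and $U_0^2=0.1$. So (G) holds, and the vortex of least energy at these parameters is asymmetric.

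## V. THIRD-HARMONIC GENERATION

*For the potential (3), condition (G) holds for all $\alpha\le9$.*

We have $V(3,0)=-9/2\le\min_WV(0,W)$, and $F_2(U,0)<0$ for $U>0$. Therefore every global minimizer has $U,W>0$. Minimize $V$ along the ray $W=qU$. Wherever this minimum is negative, its derivative in $q$ is a positive multiple of
$$\Pi(q)=(81-18\alpha)q^3+3\alpha q^2+(18-\alpha)q-1.$$
For $\alpha\le0$ we have $\Pi'>0$. For $0<\alpha\le9$, Descartes' rule allows at most two positive roots, counted with multiplicity. In either case $\Pi$ changes sign from negative to positive at most once, and it does so at a simple root. The minimizer is thus unique and nondegenerate. Results 1 and 2 hold for all $\alpha\le9$.

*The symmetric vortex $\Phi_*$ is nonlinearly stable for all $\alpha\le3$.*

We first show that $q=W/U<1/12$, which is equivalent to $\kappa>0$. Put $\beta(q)=\frac19-\frac q3+2q^2$, so that $F_1/U=\beta(q)U^2-1$. Equation (4) gives
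$$\frac{(rU^2q')'}{rUW}=\frac8{r^2}+1-\alpha+U^2\Theta(q),\qquad\Theta(q)=7q^2+\frac q3+\frac{17}9-\frac1{9q}.\tag{27}$$
For $q\ge1/12$ we have $\Theta(q)>2(\frac19+2q^2)\ge2\beta(q)$. At infinity, $\beta U_0^2=1$ and $U_0^2\Theta=\alpha-1\le2$. Hence $q(\infty)<1/12$. Also $q(0)=0$.

Suppose that $q_*=\max q\ge1/12$, and put $p=r^2/(r^2+4)$. Since $\beta(q)\le\frac19+2q_*^2$ along the profile, (21) gives $(\frac19+2q_*^2)U^2\ge p$. At the maximum, the right side of (27) then exceeds $8/r^2-2+2p>0$, while the left side is nonpositive. This contradiction proves the claim.

Now $7/72\le\beta(q)\le1/9$ along the profile, so (21) and (22) give
$$9p\le U^2\le72/7.\tag{28}$$

For the modes $n=2$ and $n=4$ we use (23) with $L=4$ and $\gamma=0$:
$$\frac{S_n}{1-p}>2U^2-\frac{U^4}9+\frac1{4p}-p+\frac34p^2-\frac{15}4.$$
By concavity in $U^2$ and (28), $2U^2-U^4/9\ge\min(18p-9p^2,\,8)$. For $p\le1/4$ the right side is therefore at least
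$$\frac{59}4p+\frac1{4p}-\frac{15}4\ge\frac{\sqrt{59}}2-\frac{15}4>0.$$
For $p\ge1/4$ it is at least $\frac{63}{16}+\frac14-\frac13-\frac{15}4>0$.

For the mode $n=3$ we take $f=p$ and $h=6p/r$ directly in (13). Using $\Delta_rp=(1-2p)(1-p)^2$, we find
$$\frac{S_3}{1-p}=(1+p)M-\frac{pU^4}9+3-12p-12p^2+20p^3.$$
Here $M>2U^2-3$, and $2(1+p)U^2-pU^4/9$ increases with $U^2$ in the range (28). Substituting $U^2=9p$ gives
$$S_3/(1-p)>3p+6p^2+11p^3>0.$$
All hypotheses of Result 3 are now verified.

*For $\alpha\ge15/2$, every unit-charge symmetric vortex whose profile has a limit has a direction with $Q<0$.*

For all real $U$ and $W$ we have $F_1/U\ge\frac7{72}U^2-1$. Thus (22) gives $U^2\le\frac{36}7r^2$. Suppose that $A>\alpha/(12\sqrt2)$. Then $|U|<18|W|$ at the point (25), so $2U^2-U^3/(9W)\ge0$ there. Consequently
$$12\sqrt2A\le8/r^2+9W^2\le\alpha,$$
which is a contradiction. Therefore $A\le\alpha/(12\sqrt2)$, and
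$$\tfrac12(M+\partial_WF_2)=-\alpha+2U^2+18W^2\le-\alpha+\Big(\frac{72}7+\frac{\alpha^2}{16}\Big)r^2.$$
Criterion (24) holds when $\alpha^2>384/7$, and in particular for $\alpha\ge15/2$.

Combining this with Result 2, we obtain *a stable family of vortex solitons without circular symmetry for $15/2\le\alpha\le9$.* This interval includes exact phase matching, $\alpha=9$. The negative direction does not require (G). It is therefore present for all the third-harmonic halo-vortices reported in Ref. [7], which lie in $11.26<\alpha<14.509$, and for the ring-vortices with $\alpha\ge15/2$.

## VI. CONCLUDING REMARKS

We have proved that both models support a nonlinearly stable family of dark vortex solitons whenever the two-wave background is the ground state. For these backgrounds, this settles the existence of stable parametric dark vortices in the two models. In explicit unbounded domains, a symmetric vortex of the type computed in Ref. [7] is itself stable. In other domains, filling the core of the harmonic lowers the energy, and the stable family is asymmetric. Modulational analysis of the background cannot distinguish these two situations.

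Several questions remain open. Our thresholds are sufficient conditions and are not claimed to be sharp. For example, for the third harmonic with $3<\alpha<15/2$ a stable family exists, but we have not determined its symmetry. A direction with $Q<0$ excludes a local minimum of the energy, but it does not by itself prove exponential growth in the conservative dynamics. Finally, we have not treated walk-off, or the existence of vortices on backgrounds that are only metastable.
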